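# Majority Depth Determines Every Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The majority depth of a point of $\mathbb R^n$ is the probability that it lies on the heavier side of the hyperplane through $n$ independent observations. We show that every absolutely continuous distribution is determined by its majority depth, among all probability measures and with no assumption on moments, support or smoothness. Moreover, convergence of depths to the depth of such a distribution implies weak convergence of the measures. We first use the Cramér–Wold theorem for hemispheres to recover the law of the random hyperplane from the depth. We then prove that this law determines the distribution. The same is true of the line through two random points.

## 1. Introduction

A depth function measures how central a point is for a probability distribution. It is meant to play in $\mathbb R^n$ the role that quantiles play on the line; see Zuo and Serfling (2000). The *characterization problem* for a given depth asks whether it determines the distribution, as quantiles do. Laketa and Nagy (2023) discuss it as one of the basic open problems of the subject.

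Liu and Singh (1993) worked with four depths: those of Mahalanobis and Tukey, simplicial depth, and majority depth. The first depends only on two moments. Tukey's halfspace depth determines empirical measures (Struyf and Rousseeuw, 1999) and finitely supported measures (Koshevoy, 2002), but Nagy (2021) found different densities with the same halfspace depth. For simplicial depth, Laketa and Nagy (2023) proved uniqueness for atomic measures under mild conditions, and the question for general densities is open. We settle the problem for densities in the case of majority depth, for which we know of no earlier uniqueness theorem.

Throughout, $n\ge2$ and all measures are Borel. Let $\mu$ be a probability measure on $\mathbb R^n$, and let $X_1,\dots,X_n$ be independent with law $\mu$. Call a closed halfspace *major* if its $\mu$-measure is at least $1/2$. The *majority depth* $D_\mu(x)$, introduced by Singh (1991), is the probability that the affine hull of $X_1,\dots,X_n$ is a hyperplane bounding a major halfspace that contains $x$.

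**Theorem 1.1.** *Let $\mu$ and $\nu$ be probability measures on $\mathbb R^n$, with $\mu$ absolutely continuous. If $D_\nu-D_\mu$ is constant on a dense set, then $\nu=\mu$.*

Some hypothesis on $\mu$ is needed. If $\mu$ is uniform on $n+2$ points in general position, then both sides of every hyperplane through $n$ of them are major. Thus $D_\mu$ is a constant that does not depend on the points. We do not decide the case where $\mu$ is singular but vanishes on all hyperplanes.

There is also a continuity theorem:

**Theorem 1.2.** *Let $\mu,\nu_1,\nu_2,\dots$ be probability measures on $\mathbb R^n$, with $\mu$ absolutely continuous. If $D_{\nu_k}\to D_\mu$ Lebesgue-almost everywhere, then $\nu_k\to\mu$ weakly.*

Our starting point is the method by which Lyons (2020) proved strong negative type for subsets of spheres. By central projection and the Cramér–Wold theorem, the measures of hemispheres determine the odd part of a measure. A probability measure carried by a set with no antipodal pair is then recovered by comparing total masses. We apply this on the dual sphere, whose points represent halfspaces. The complement of a halfspace of measure greater than $1/2$ is not major, so antipodal pairs do not occur. Hence the depth determines the law of the random hyperplane.

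That law depends nonlinearly on $\mu$, and the main new ingredient is that it loses no information:

**Theorem 1.3.** *Let $\mu$ and $\nu$ be probability measures on $\mathbb R^n$, with $\mu$ absolutely continuous, and let $1\le k\le n-1$. If the affine hull of $k+1$ independent points has the same law under $\nu$ as under $\mu$, then $\nu=\mu$.*

We deduce this from a spherical version. Let $\sigma$ be the uniform probability measure on the unit sphere $S^n\subset\mathbb R^{n+1}$. Write $Rx:=-x$, and write $R_*$ for the pushforward by $R$.

**Theorem 1.4.** *Let $\mu$ and $\nu$ be probability measures on $S^n$, with $\mu\ll\sigma$. If the linear span of $n$ independent points has the same law under $\nu$ as under $\mu$, then $\nu+R_*\nu=\mu+R_*\mu$.*

No stronger conclusion is possible, since changing the signs of vectors does not change their span.

The mechanism is easiest to see for two bounded, compactly supported densities $f,g$ in the plane. The line through independent points drawn from $f$ and $g$ has a density proportional to
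$$
\langle f,g\rangle_\ell:=\int_\ell\int_\ell|x-y|\,f(x)g(y)\,dx\,dy .
$$
A line has strong negative type, which gives $\langle f,g\rangle_\ell^2\ge\langle f,f\rangle_\ell\langle g,g\rangle_\ell$, with equality only when $f$ and $g$ are proportional on $\ell$. All three quantities have the same integral over $\ell$. So if $\langle f,f\rangle_\ell=\langle g,g\rangle_\ell$ for almost every $\ell$, then equality must hold on almost every line. In higher dimensions, Minkowski's inequality for zonoids takes the place of negative type. A smoothing argument handles singular $\nu$.

The closest earlier work that we know is that of Koshevoy (2003), who used zonoids to prove uniqueness for Oja's depth. There a single zonoid is attached to the measure, whereas we attach one to each hyperplane section. Integrating a convexity inequality over sections by the Blaschke–Petkantschin formula is a technique that goes back to Busemann (1953).

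We end the introduction with the fact about hemispheres that we need. Put $H_t:=\{x\in S^n: t\cdot x>0\}$, and call a signed measure $\theta$ *odd* if $R_*\theta=-\theta$. By Fubini's theorem, a finite measure on $S^n$ vanishes on $\partial H_t$ for $\sigma$-a.e. $t$. The next result is known; see Schneider (1970) and Rubin (1999). We include the argument of Lyons (2020).

**Theorem 1.5.** *If $\theta$ is an odd finite signed measure on $S^n$ and $\theta(H_t)=0$ for $\sigma$-a.e. $t$, then $\theta=0$.*

*Proof.* Almost every $t$ satisfies both $\theta(H_t)=0$ and $|\theta|(\partial H_t)=0$. Fix one such point, $u$. For any other such $t$, the sets $H_u\cap H_{-t}$ and $H_{-u}\cap H_t$ have opposite measures, so
$$
2\,\theta(H_u\cap H_t)=\theta(H_u)+\theta(H_t)=0 .
$$
The map $x\mapsto x/(x\cdot u)$ carries $H_u$ homeomorphically onto an affine hyperplane, and carries the sets $H_u\cap H_t$ with $t\ne\pm u$ onto its open halfspaces. The image of $\theta|_{H_u}$ therefore vanishes on almost every halfspace. Its projections in almost every direction are zero, so its Fourier transform vanishes on a dense set, and hence everywhere. Thus $\theta|_{H_u}=0$. Since $\theta$ is odd and $|\theta|(\partial H_u)=0$, we get $\theta=0$. ∎

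## 2. Proofs

We use three classical facts. Write $V(K_1,\dots,K_n)$ for the mixed volume of nonempty compact convex sets in an $n$-dimensional euclidean space. It is continuous, and is monotone and homogeneous in each argument. Put $V(K):=V(K,\dots,K)$, the volume of $K$, and $V_1(K,L):=V(K,\dots,K,L)$.

First, Minkowski's inequality says that
$$
V_1(K,L)\ge V(K)^{(n-1)/n}\,V(L)^{1/n}. \tag{2.1}
$$
When both volumes are positive, equality holds only if $K$ and $L$ are homothetic (Schneider, 2014, Theorem 7.2.1).

Second, suppose that $Z_i$ has support function $v\mapsto\int|x\cdot v|\,d\rho_i(x)$, where $\rho_i$ is a finite measure on the unit sphere. Then
$$
V(Z_1,\dots,Z_n)=\frac{2^n}{n!}\int|\det(x_1,\dots,x_n)|\,d\rho_1(x_1)\cdots d\rho_n(x_n) \tag{2.2}
$$
(Schneider, 2014, Theorem 5.3.2).

Third, let $\sigma_u$ be the uniform probability measure on $S^n\cap u^\perp$. There is a constant $c_n>0$ such that, for all Borel $F\ge0$ on $(S^n)^n$,
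$$
\int F\,d\sigma^n=c_n\int\!\!\int F(x_1,\dots,x_n)\,|\det(x_1,\dots,x_n)|\,d\sigma_u^n\,d\sigma(u), \tag{2.3}
$$
where the determinant is computed in $u^\perp$. This is the linear Blaschke–Petkantschin formula for $n$ vectors in $\mathbb R^{n+1}$, written in polar coordinates (Schneider and Weil, 2008, Theorem 7.2.1).

Let $f$ be a Borel probability density with respect to $\sigma$. Rotation invariance gives $\int\sigma_u\,d\sigma(u)=\sigma$, so $\int f\,d\sigma_u<\infty$ for a.e. $u$. For such $u$, let $Z_f(u)\subset u^\perp$ be the origin-symmetric compact convex set with support function
$$
h_f(u,v):=\int|x\cdot v|\,f(x)\,d\sigma_u(x)\qquad(v\in\mathbb R^{n+1}).
$$
If $\int f\,d\sigma_u=0$, then $Z_f(u)=\{0\}$. Otherwise $h_f(u,v)>0$ for all nonzero $v\in u^\perp$, so $Z_f(u)$ contains a ball about the origin in $u^\perp$. Also,
$$
\int h_f(u,v)\,d\sigma(u)=\int|x\cdot v|\,f(x)\,d\sigma(x). \tag{2.4}
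$$

By the *normal* of $n$ linearly independent vectors in $\mathbb R^{n+1}$, we mean one of the two unit vectors orthogonal to them, chosen by a fair coin. The law of the normal and the law of the span determine each other.

**Lemma 2.1.** *There is a constant $\kappa=\kappa(n)>0$ such that the normal of independent points of $S^n$ with densities $f_1,\dots,f_n$ has density*
$$
u\mapsto\kappa\,V\bigl(Z_{f_1}(u),\dots,Z_{f_n}(u)\bigr).
$$

*Proof.* The points are a.s. linearly independent. Let $\varphi\ge0$ be an even Borel function on $S^n$. Apply (2.3) to the product of $\prod_i f_i(x_i)$ with the value of $\varphi$ at the normal of $x_1,\dots,x_n$. By (2.2), the inner integral is a constant times $\varphi(u)V(Z_{f_1}(u),\dots,Z_{f_n}(u))$. Even test functions suffice, since both the law and the proposed density are invariant under $R$. ∎

Write $p_f(u):=\kappa V(Z_f(u))$ for the density obtained when every $f_i$ equals $f$. To treat singular measures, we need to approximate the law of the normal in total variation.

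**Lemma 2.2.** *Let $\nu$ be a probability measure on $S^n$. Suppose that $n$ independent points with law $\nu$ are a.s. linearly independent, and that their normal has a density $p$. Then there are probability densities $g_k$ such that $g_k\sigma\to\nu$ weakly and $\|p_{g_k}-p\|_1\to0$.*

*Proof.* Let $Y_1,\dots,Y_n$ have law $\nu$, and let $G_1,\dots,G_n$ be standard Gaussian vectors in $\mathbb R^{n+1}$, all independent. Put $\epsilon:=1/k$, and let $g_k$ be the density of $(Y_1+\epsilon G_1)/|Y_1+\epsilon G_1|$. Clearly $g_k\sigma\to\nu$ weakly.

Write the matrices with rows $Y_i$ and $G_i$ as $(A\mid b)$ and $(\Gamma\mid\gamma)$, where $A$ and $\Gamma$ are square. The normal of the $Y_i$ has a density, so its last coordinate is a.s. nonzero. Hence $A$ is a.s. invertible, and the normal is proportional to $(\xi,1)$, where $\xi:=-A^{-1}b$ has an absolutely continuous law on $\mathbb R^n$.

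Likewise, the normal of the vectors $Y_i+\epsilon G_i$ is proportional to $(\xi_\epsilon,1)$, where
$$
\xi_\epsilon:=-(A+\epsilon\Gamma)^{-1}(b+\epsilon\gamma)=\xi+\epsilon W_\epsilon,
\qquad
W_\epsilon:=-(A+\epsilon\Gamma)^{-1}(\gamma+\Gamma\xi).
$$
It suffices to show that the law of $\xi_\epsilon$ tends to that of $\xi$ in total variation.

Given $T:=(A,b,\Gamma)$, the vector $W_\epsilon$ is a nondegenerate Gaussian. Its mean and covariance converge a.s. to those of the nondegenerate Gaussian $-A^{-1}(\gamma+\Gamma\xi)$. Thus its conditional density $w_{\epsilon,T}$ converges a.s. in $L^1(\mathbb R^n)$ to a density $w_{0,T}$.

Fix $\delta>0$. Since $L^1(\mathbb R^n)$ is separable, there are probability densities $\psi_1,\psi_2,\dots$ and a measurable index $J=J(T)$ with $\|w_{0,T}-\psi_J\|_1<\delta$ a.s. Let $W$ have conditional density $\psi_J$ given $T$. Since $\xi$ is a function of $T$, the laws of $\xi_\epsilon$ and $\xi+\epsilon W$ differ in total variation norm by at most
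$$
\mathbf E\|w_{\epsilon,T}-\psi_J\|_1\le\delta+o(1).
$$

The measure $\mathbf P[\xi\in\cdot\,,\,J=j]$ is dominated by the law of $\xi$, so it has a density $r_j$. The density of $\xi+\epsilon W$ is then
$$
\sum_j r_j*\bigl(\epsilon^{-n}\psi_j(\cdot/\epsilon)\bigr).
$$
The $j$th term has norm $\|r_j\|_1$ and tends to $r_j$ in $L^1$. As $\sum_j\|r_j\|_1=1$, the sum tends in $L^1$ to $\sum_jr_j$, which is the density of $\xi$. Letting $\delta\to0$ finishes the proof. ∎

*Proof of Theorem 1.4.* Let $f$ be the density of $\mu$. By hypothesis and Lemma 2.1, we may apply Lemma 2.2 to $\nu$ with $p=p_f$. Let $g_k$ be the resulting densities, and set
$$
q_k(u):=\kappa\,V_1\bigl(Z_f(u),Z_{g_k}(u)\bigr).
$$
By Lemma 2.1, $q_k$ is a probability density. By (2.1), $q_k\ge\min(p_f,p_{g_k})$. Therefore
$$
\|q_k-p_f\|_1=2\int(p_f-q_k)^+\,d\sigma\le2\int(p_f-p_{g_k})^+\,d\sigma=\|p_{g_k}-p_f\|_1\to0 .
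$$
Passing to a subsequence, we may assume that both $q_k$ and $p_{g_k}$ tend to $p_f$ almost everywhere.

Fix $u$ at which all the zonoids are defined, both limits hold, and $\int f\,d\sigma_u>0$. Put $K:=Z_f(u)$ and $L_k:=Z_{g_k}(u)$. Then
$$
V(L_k)\to V(K)>0\qquad\text{and}\qquad V_1(K,L_k)\to V(K).
$$
We claim that $L_k\to K$ in the Hausdorff metric.

Let $B\subset K$ be a ball in $u^\perp$ about the origin. If $z\in L_k$, then
$$
V_1(K,L_k)\ge V_1\bigl(B,[-z,z]\bigr)=c|z|,
$$
where $c>0$ depends only on $B$. So the sets $L_k$ are uniformly bounded. By Blaschke's selection theorem, it is enough to identify each subsequential limit $L$. Such a limit satisfies $V(L)=V_1(K,L)=V(K)$, which gives equality in (2.1). Thus $L$ is homothetic to $K$. The two sets have equal volumes and are symmetric about the origin, so $L=K$. This proves the claim.

It follows that for a.e. $u$ and all $v$,
$$
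h_f(u,v)\le\liminf_{k\to\infty}h_{g_k}(u,v).
$$
Indeed, the claim gives equality when $\int f\,d\sigma_u>0$, and otherwise the left-hand side is zero. Fatou's lemma, (2.4) and weak convergence now yield
$$
\int|x\cdot v|\,d\mu(x)\le\int|x\cdot v|\,d\nu(x)\qquad(v\in\mathbb R^{n+1}).
$$
Both sides are continuous and homogeneous in $v$, and they have the same average over $v\in S^n$. Hence they are equal for all $v$.

Put $\theta:=(\mu-\nu)+R_*(\mu-\nu)$, so that $\int|x\cdot v|\,d\theta(x)=0$ for all $v$. If $|\theta|(\partial H_t)=0$, dominated convergence lets us differentiate at $v=t$ in any direction $w$. This gives
$$
\int\operatorname{sgn}(x\cdot t)\,(x\cdot w)\,d\theta(x)=0 .
$$
The signed measure $(x\cdot w)\,d\theta(x)$ is odd, so the last integral is twice its value on $H_t$. By Theorem 1.5, this measure is zero for every $w$. Multiplying it by $x\cdot w$ and summing over $w$ in an orthonormal basis gives $\theta=0$. ∎

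We pass to euclidean space by central projection. Let $e:=(0,\dots,0,1)\in S^n$. The map
$$
x\mapsto\hat x:=\frac{(x,1)}{|(x,1)|}
$$
is a diffeomorphism of $\mathbb R^n$ onto $H_e$, under which affine hulls correspond to linear spans. Write $\hat\mu$ for the image of a measure $\mu$.

*Proof of Theorem 1.3.* If $k=n-1$, then Theorem 1.4 gives $\hat\nu+R_*\hat\nu=\hat\mu+R_*\hat\mu$. Restricting to $H_e$ shows that $\hat\nu=\hat\mu$.

For general $k$, let $\pi$ be an orthogonal projection onto a subspace of dimension $k+1$. Then $\pi_*\mu$ is absolutely continuous on that subspace. Since $\pi$ commutes with taking affine hulls, the first case shows that $\pi_*\nu=\pi_*\mu$. This holds for every such $\pi$, so $\nu$ and $\mu$ have the same Fourier transform. ∎

We now turn to depth. The closed halfspaces of $\mathbb R^n$ are parametrized bijectively by $u\in S^n\setminus\{\pm e\}$ through
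$$
K_u:=\{x\in\mathbb R^n: u\cdot\hat x\ge0\}.
$$
Let $\nu$ be a probability measure on $\mathbb R^n$. Let $m_\nu$ be the law of the normal of $n$ independent points with law $\hat\nu$, restricted to the event that they are linearly independent. Then $m_\nu$ is $R$-invariant, has mass at most $1$, and vanishes on $\{\pm e\}$. Define
$$
A_\nu:=\{u\ne\pm e:\nu(K_{-u})<1/2\},\qquad\lambda_\nu:=2\,m_\nu|_{A_\nu}.
$$
Thus $u\in A_\nu$ exactly when $K_u$ is major and $K_{-u}$ is not. In particular, $A_\nu$ contains no antipodal pair, so
$$
m_\nu\ge\tfrac12(\lambda_\nu+R_*\lambda_\nu)\qquad\text{and}\qquad\lambda_\nu(S^n)\le1. \tag{2.5}
$$
If neither normal of a hyperplane lies in $A_\nu$, then both of its sides are major. Hence
$$
D_\nu(x)=a_\nu+\lambda_\nu\bigl(\overline{H_{\hat x}}\bigr),\qquad\text{where } a_\nu:=m_\nu(S^n)-\lambda_\nu(S^n)\in[0,1]. \tag{2.6}
$$

The second part of the next lemma adapts the comparison of masses in Lyons (2020).

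**Lemma 2.3.** *Let $\mu$ be an absolutely continuous probability measure on $\mathbb R^n$.*

*(i) We have $m_\mu=\frac12(\lambda_\mu+R_*\lambda_\mu)$ and $\lambda_\mu(S^n)=1$.*

*(ii) Let $\lambda$ be a positive measure on $S^n$ of mass at most $1$. If $\lambda(H_t)-\lambda_\mu(H_t)$ is constant for $\sigma$-a.e. $t\in H_e$, then $\lambda=\lambda_\mu$.*

*Proof.* (i) Let $f$ be a density of $\hat\mu$ that vanishes off $H_e$. By Lemma 2.1, $m_\mu$ is a probability measure with density $p_f$. We must show that it is carried by $A_\mu\cup RA_\mu$. Since $\mu$ vanishes on hyperplanes, every other $u\ne\pm e$ satisfies $\mu(K_u)=1/2$.

Write $K_u=\{x:v\cdot x\ge s\}$ with $(v,s)\in S^{n-1}\times\mathbb R$. These are smooth coordinates for $u$. For fixed $v$, the values of $s$ with $\mu(K_u)=1/2$ form an interval, and the corresponding slab is $\mu$-null. By Fubini's theorem, for a.e. $s$ in this interval, the density of $\mu$ vanishes a.e. on the hyperplane $\{v\cdot x=s\}$. For such $u$, we have $Z_f(u)=\{0\}$ and so $p_f(u)=0$. Thus $p_f=0$ a.e. outside $A_\mu\cup RA_\mu$.

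(ii) Put $\bar\lambda:=\lambda-R_*\lambda$, and define $\bar\lambda_\mu$ similarly. For a.e. $t$, we have $\bar\lambda(H_t)=2\lambda(H_t)-\lambda(S^n)$, and likewise for $\lambda_\mu$. So there is a constant $c$ with $(\bar\lambda-\bar\lambda_\mu)(H_t)=c$ for a.e. $t\in H_e$. The odd measure
$$
\theta:=\bar\lambda-\bar\lambda_\mu-c\,(\delta_e-\delta_{-e})
$$
therefore vanishes on $H_t$ for a.e. $t\in H_e$. Since $\theta(H_{-t})=-\theta(H_t)$, the same holds for a.e. $t\in S^n$. Theorem 1.5 gives $\theta=0$.

A Borel set $B\subset A_\mu$ avoids $\pm e$ and satisfies $\lambda_\mu(RB)=0$. Hence
$$
\lambda(B)\ge\bar\lambda(B)=\bar\lambda_\mu(B)=\lambda_\mu(B).
$$
Thus $\lambda\ge\lambda_\mu$. As $\lambda(S^n)\le1=\lambda_\mu(S^n)$, the two measures are equal. ∎

*Proof of Theorem 1.1.* For a.e. $x$, both $\lambda_\mu$ and $\lambda_\nu$ vanish on $\partial H_{\hat x}$. By (2.6) and bounded convergence, $D_\mu$ and $D_\nu$ are continuous at every such $x$. Their difference is constant on a dense set, so it takes the same value at all these points.

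It follows that $\lambda_\nu(H_t)-\lambda_\mu(H_t)$ is constant for a.e. $t\in H_e$. Lemma 2.3 gives $\lambda_\nu=\lambda_\mu$, and then (2.5) gives $m_\nu\ge m_\mu$. Comparing masses, we get $m_\nu=m_\mu$. Thus $n$ independent points with law $\nu$ a.s. span a hyperplane, and it has the same law as under $\mu$. Theorem 1.3 shows that $\nu=\mu$. ∎

*Proof of Theorem 1.2.* Since $S^n$ is compact, it suffices to show that every weak subsequential limit $\rho$ of $\hat\nu_k$ equals $\hat\mu$. Passing to a subsequence, assume that $\hat\nu_k\to\rho$ and $\lambda_{\nu_k}\to\lambda$ weakly, and that $a_{\nu_k}\to a$.

For a.e. $x$, we have $\lambda(\partial H_{\hat x})=0$, and so (2.6) gives $D_\mu(x)=a+\lambda(H_{\hat x})$. By Lemma 2.3, $\lambda=\lambda_\mu$. In particular, $\lambda_{\nu_k}(S^n)\to1$. It now follows from (2.5) that $m_{\nu_k}\to m_\mu$ weakly.

Take $n$ independent points with law $\hat\nu_k$, together with their normal. On the event that they are linearly dependent, whose probability tends to $0$, use $e$ in place of the normal. Along a further subsequence, these $(n+1)$-tuples converge in law to some $(Y_1,\dots,Y_n,U)$. Here the $Y_i$ are independent with law $\rho$, the vector $U$ has law $m_\mu$, and $U\cdot Y_i=0$ a.s. for every $i$.

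We claim that the $Y_i$ are a.s. linearly independent. If not, then $\rho$ charges a linear subspace of dimension at most $n-1$. Choose such a subspace $E$ of least dimension, $j\ge1$. With probability $\rho(E)^j>0$, all of $Y_1,\dots,Y_j$ lie in $E$. On that event they a.s. span $E$, by minimality. Hence $U\in E^\perp$ with positive probability, which contradicts $m_\mu\ll\sigma$.

The span of $Y_1,\dots,Y_n$ is therefore $U^\perp$, and Theorem 1.4 yields
$$
\rho+R_*\rho=\hat\mu+R_*\hat\mu .
$$
The measure $\rho$ is carried by $\overline{H_e}$, so $R_*\rho(H_e)=0$. Restricting to $H_e$ gives $\rho|_{H_e}=\hat\mu$. Since both $\rho$ and $\hat\mu$ have mass $1$, we conclude that $\rho=\hat\mu$. ∎
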